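\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ind}{\mathrel{\mbox{$\perp \kern-5.5pt \perp$}}}
\newcommand{\bi}{\leftrightarrow}

\begin{document}

\title[North-East rank conditions and generalized Markov chains]
{North-East rank conditions and\\ generalized Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized Markov chains are Gaussian graphical models in which the directed
and the bidirected edges each form a staircase pattern. Fink, Rajchgot, and
Sullivant showed that the vanishing ideal of such a model is a symmetric
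Schubert determinantal ideal, generated by minors that come from trek
separation. We give a short proof of their theorem which uses only linear
algebra, and no results on Schubert varieties or determinantal ideals.

The main step is an induction over arbitrary systems of North-East rank
conditions, driven by a rank one perturbation. The same step recovers the
primality, the Gr\"obner bases, and the decomposition of sums of symmetric
Schubert determinantal ideals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many statistical models for a Gaussian random vector $X=(X_1,\dots,X_n)$ force
submatrices of its covariance matrix to have low rank. Write
$\Sigma=(\sigma_{ij})$ for the $n\times n$ symmetric matrix of indeterminates,
and $\Sigma_{A_1,A_2}$ for its submatrix in rows $A_1$ and columns $A_2$. A
basic question about such a model is whether the minors of $\Sigma$ that
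vanish on it account for all of its polynomial constraints.

The models considered here come from mixed graphs $G=([n],B,D)$, with
bidirected edges $i\bi j$ in $B$ and directed edges $i\to j$ in $D$. We always
assume that $i\to j$ implies $i<j$. Let $\rr^D$ be the space of real
$n\times n$ matrices $\Lambda=(\lambda_{ij})$ supported on $D$, and let
$\mathrm{Sym}(B)$ be the space of real symmetric matrices whose off-diagonal
entries are supported on $B$. The \textbf{Gaussian graphical model} $\cm_G$
consists of the matrices
\begin{equation}\label{eq:param}
(I-\Lambda)^{-T}\,\Omega\,(I-\Lambda)^{-1},
\qquad \Lambda\in\rr^D,\quad \Omega\in\mathrm{Sym}(B),
\end{equation}
for which $\Omega$ is positive definite. Its vanishing ideal is denoted
$J_G\subseteq\rr[\Sigma]$.

When $G$ is a \textbf{generalized Markov chain} (see
Definition~\ref{def:chain}), Fink, Rajchgot, and Sullivant proved that $J_G$
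is a symmetric Schubert determinantal ideal, generated by trek separation
minors \cite[Theorem 4.15]{FRS}. Their proof has three substantial inputs.
Primality of the determinantal ideal comes from the scheme-theoretic equations
of Schubert varieties in types $A$ and $C$ (see \cite{WY}, \cite{LR}). The
dimension of its variety is found by a degeneration that rests on the
Gr\"obner basis theorem of Knutson and Miller \cite{KM}. Finally, the variety
is matched with the model through Lusztig's parametrization by Chevalley
generators (see \cite{FZ}). Later work \cite{EFRW} gives Gr\"obner bases for a
larger class of ideals, again from type $C$ Schubert varieties, by means of
$K$-polynomials and subword complexes.

We prove the theorem without any of these inputs. Instead of showing that the
ideal of a permutation is prime, we show that \emph{every} system of
North-East rank conditions satisfied by the identity matrix gives the full
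vanishing ideal of its solution set. This statement is easier, because it
survives both setting a suitable variable to zero and dividing by that
variable. So we never have to find the components or the dimension of a
variety, and a permutation enters only at the end of the proof. The sections
are as follows:

\begin{itemize}
\item In Section~\ref{sect:rank}, we prove the statement just described
(Proposition~\ref{prop:main}).
\item In Section~\ref{sect:application}, we deduce the theorem on generalized
Markov chains, with generators that can be read off from the graph
(Theorem~\ref{thm:main}).
\item Section~\ref{sect:schubert} is not needed for that theorem. There we
recover \cite[Propositions 3.1 and 3.6]{FRS}, on which the other application
in that paper, the primary decomposition of conditional independence ideals,
is based. We do not treat the larger stratifications of
\cite[Sections 2 and 5]{FRS}.
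\end{itemize}

\begin{rmk}
Enlarging a family of determinantal ideals and cutting by one entry of the
first row at a time is the method of principal radical systems of Hochster and
Eagon \cite{HE}. The argument closest to ours is that of Marberg and Pawlowski
\cite{MP1,MP2}, who reprove the theorems of Fulton \cite{Fulton} and of
Knutson and Miller for generic matrices by an induction that passes from an
ideal $J$ to $J+\langle x\rangle$ and $J:x$. Their key step is a recurrence
writing $J+\langle x\rangle$ as an intersection of Schubert determinantal
ideals (compare \cite{Knu2}), with a matching identity of monomial ideals. We
need neither; Lemma~\ref{lem:perturb} takes their place. For generic matrices,
arbitrary systems of corner rank conditions are known to give radical ideals
(see \cite{Knu1}, \cite{Wei}). The symmetric varieties in \cite{MP2} are
defined by North-West conditions and differ from those studied here.
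\end{rmk}

\section{North-East rank conditions on symmetric matrices}\label{sect:rank}

Let $\kk$ be an infinite field. Sets of matrices over $\kk$ carry the Zariski
topology, in which nonempty open subsets of a vector space are dense. We use
the following notation:

\begin{itemize}
\item For $a\in[n]$ and $b\in[n+1]$, the \textbf{corner} $(a,b)$ is the set of
positions $[1,a]\times[b,n]$, which is empty if $b=n+1$. For an $n\times n$
matrix $M=(m_{ij})$, put $r_M(a,b)=\rank M_{[1,a],[b,n]}$. Multiplying $M$ on
either side by an invertible lower triangular matrix does not change $r_M$.
\item A \textbf{rank array} is an integer function $R$ on $[n]\times[n+1]$ with
\[
R(a,b)\ \geq\ r_I(a,b)=\max(0,\,a-b+1).
\]
Nothing else is required of $R$. Arrays are compared entrywise. If $M$ is
invertible, then its first $a$ rows are independent, so $r_M$ is a rank array.
\item A matrix is \textbf{regular} if all of its leading principal minors are
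nonzero. To a rank array $R$ we attach
\begin{align*}
Z(R)&=\{M\in GL_n(\kk): r_M\leq R\},\\
S(R)&=\{M\in Z(R): M\text{ is regular and symmetric}\},\\
J(R)&=\sum_{a,b}\big\langle \text{minors of size }R(a,b)+1\text{ in }
\Sigma_{[1,a],[b,n]}\big\rangle\subseteq\kk[\Sigma].
\end{align*}
\end{itemize}

\begin{prop}\label{prop:main}
For every rank array $R$, the vanishing ideal of $S(R)$ is $J(R)$.
\end{prop}

\begin{ex}
Let $n=3$, $R(1,3)=0$, and $R(2,2)=1$, and let all other entries of $R$ be
$3$. Then $J(R)=\langle\sigma_{13},\sigma_{12}\sigma_{23}\rangle$ is not
prime. Our induction passes through such ideals without decomposing them.
\end{ex}

\subsection{Two operations on matrices}

The first operation lets us leave the space of symmetric matrices and then
return to it. Gaussian elimination factors a regular matrix uniquely as
$M=L\Delta U$, with $L$ unit lower triangular, $\Delta$ diagonal, and $U$ unit
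upper triangular. The entries of the factors are rational functions of $M$
whose denominators are products of leading principal minors. Hence
\[
s(M):=U^T\Delta U=(U^TL^{-1})\,M
\]
is a continuous map from regular matrices to regular symmetric matrices. If
$M$ is symmetric, then $L=U^T$ by uniqueness, so $s(M)=M$. Since $U^TL^{-1}$
is unit lower triangular, $s(M)$ always has the same first row and the same
corner ranks as $M$.

The second operation is a rank one perturbation which pushes the last nonzero
entry of the first row to the right.

\begin{lem}\label{lem:perturb}
Let $R$ be a rank array and let $j\in[n]$. Suppose that $R(1,j+1)=0$, and that
$R(a,j+1)<R(a,b)$ for all $a\in[n]$ and $b\leq j$. Then the matrices with
$m_{1j}\neq0$ are dense in $Z(R)$, and likewise in $S(R)$.
\end{lem}

\begin{proof}
Let $O$ be a nonempty open subset of $Z(R)$. Choose $M\in O$ so that the
position $k$ of the last nonzero entry of its first row is as large as
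possible. Then $k\leq j$, because $R(1,j+1)=0$. Suppose that $k<j$.

As $M$ is invertible, some linear combination $v$ of its rows has its last
nonzero entry in $[k+1,j]$. Choose such a $v$ in the span of the first $c$
rows, with $c$ minimal. For $a<c$, a combination of the first $a$ rows that
vanishes in columns $[j+1,n]$ must then vanish in columns $[k+1,n]$. Thus
\begin{equation}\label{eq:flat}
r_M(a,k+1)=r_M(a,j+1)\qquad\text{for }a<c.
\end{equation}
Let $u$ be column $k$ of $M$, and put $M_t=M+t\,uv$ for $t\in\kk$. We check
that $r_{M_t}(a,b)\leq R(a,b)$ for every corner.
\begin{itemize}
\item If $b\leq k$, the columns of this corner of $M_t$ are combinations of
the columns of the same corner of $M$.
\item If $a\geq c$, the same is true of the rows.
\item If $b>j$, the corner is unchanged.
\item Otherwise $a<c$ and $k<b\leq j$, and \eqref{eq:flat} gives
\[
r_{M_t}(a,b)\leq r_M(a,k+1)+1\leq R(a,j+1)+1\leq R(a,b).
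\]
\end{itemize}
Since $M_0\in O$, it follows that $M_t\in O$ for all but finitely many $t$.
But the first row of $M_t$ is that of $M$ plus $t\,m_{1k}v$, so for $t\neq0$
it has a nonzero entry to the right of position $k$. This contradiction shows
that $k=j$, and proves density in $Z(R)$.

Now let $O$ be a nonempty open subset of $S(R)$. Then $s^{-1}(O)$ is an open
subset of $Z(R)$ containing $O$, so it contains a matrix $M$ with
$m_{1j}\neq0$. The matrix $s(M)\in O$ has the same first row.
\end{proof}

\begin{rmk}
The fact that Cholesky factors share the corner ranks of a symmetric matrix is
also used in \cite[Proposition 3.9]{FRS}. The line $M_t$ is a version of the
classical curve joining two Bruhat cells whose permutations differ by a
transposition (see \cite[Chapter 10]{YT}).
\end{rmk}

\subsection{Standard monomials}

A \textbf{chain} of length $\ell$ is a monomial
$\sigma_{i_1j_1}\cdots\sigma_{i_\ell j_\ell}$ with $i_1<\dots<i_\ell$,
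$j_1<\dots<j_\ell$, and $i_h<j_h$ for all $h$. It lies in a corner if all the
positions $(i_h,j_h)$ do. A monomial is \textbf{$R$-standard} if, for all
$(a,b)$, every chain that divides it and lies in the corner $(a,b)$ has length
at most $R(a,b)$. A polynomial is $R$-standard if all of its monomials are.

\begin{lem}\label{lem:standard}
Let $R$ be a rank array. A nonzero $R$-standard polynomial $f$ is nonzero at
some point of $S(R)$.
\end{lem}

\begin{proof}
We treat all $R$ at once, by induction on $n$ and then on the sum of the
degrees of the monomials of $f$. For $n=1$ we have $S(R)=\kk\setminus\{0\}$,
and the claim is clear. Let $n\geq2$.

\smallskip
\noindent\textbf{Case 1:} \emph{no variable $\sigma_{1j}$ with $j\geq2$ occurs
in $f$.} Give $\sigma_{11}$ a value $c\neq0$ for which $f$ remains nonzero.
After lowering all indices by one, the result is standard for the rank array
$R'(a,b)=R(a+1,b+1)$ of size $n-1$. By induction it is nonzero at some
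$M'\in S(R')$. Then $f$ is nonzero at the block diagonal matrix
$M=\mathrm{diag}(c,M')$. This matrix lies in $S(R)$, since
$r_M(a+1,b+1)=r_{M'}(a,b)$, and $r_M(a,b)=r_I(a,b)$ when $a=1$ or $b=1$.

\smallskip
In the remaining cases, let $j\geq2$ be the largest index for which
$x=\sigma_{1j}$ occurs in $f$.

\smallskip
\noindent\textbf{Case 2:} \emph{$x$ does not divide $f$.} Obtain $R'$ from $R$
by setting $R'(1,j)=0$; this is a rank array because $j\geq2$. The polynomial
$f|_{x=0}$ is nonzero and has no variable in the corner $(1,j)$, so it is
$R'$-standard. By induction it is nonzero at a point of $S(R')\subseteq S(R)$.
It agrees with $f$ there, because $x$ vanishes on $S(R')$.

\smallskip
\noindent\textbf{Case 3:} \emph{$f=xg$.} Obtain $R'$ from $R$ by setting
$R'(1,j+1)=0$ and
\[
R'(a,j+1)=\min\{R(a,1)-1,\ \dots,\ R(a,j)-1,\ R(a,j+1)\}
\quad\text{for }a\geq2.
\]
For $b\leq j$ we have $R(a,b)\geq1$, since $x$ is a chain in the corner
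$(a,b)$, and also $R(a,b)-1\geq a-j$. So $R'$ is a rank array, and it
satisfies the hypotheses of Lemma~\ref{lem:perturb}.

We claim that $g$ is $R'$-standard. Only the corners $(a,j+1)$ need checking.
Take a chain of length $\ell$ in such a corner which divides a monomial of
$g$. Certainly $\ell\leq R(a,j+1)$. By the choice of $j$, the chain has no
variable from the first row; in particular $\ell=0$ if $a=1$. Its product with
$x$ is therefore a chain, which divides a monomial of $f$ and lies in every
corner $(a,b)$ with $b\leq j$. Hence $\ell+1\leq R(a,b)$ for these $b$, which
proves the claim.

By induction, the open subset of $S(R')$ on which $g\neq0$ is nonempty. By
Lemma~\ref{lem:perturb}, it contains a point at which $x\neq0$. At this point
of $S(R')\subseteq S(R)$ we have $f\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Clearly $J(R)$ vanishes on $S(R)$. Give $\sigma_{ij}=\sigma_{ji}$ the weight
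$ij$, and give a monomial the sum of the weights of its factors. By the
rearrangement inequality, the diagonal term of a minor of $\Sigma$ is strictly
heavier than its other terms. A monomial which is not $R$-standard is
divisible by a chain of length $R(a,b)+1$ in some corner $(a,b)$, and this
chain is the diagonal term of a generator of $J(R)$. So, modulo $J(R)$, the
monomial is a combination of lighter ones. By induction on weight, every
polynomial $f$ is congruent modulo $J(R)$ to an $R$-standard polynomial $f_0$.
If $f$ vanishes on $S(R)$, then so does $f_0$, and $f_0=0$ by
Lemma~\ref{lem:standard}.
\end{proof}

\section{Application to Gaussian graphical models}\label{sect:application}

We first recall the terms that occur in the theorem. Following the conventions
of \cite{FRS}, for $w\in S_n$ let $P(w)$ be the permutation matrix with ones
in the positions $(i,n+1-w(i))$, and put $R_w=r_{P(w)}$. The
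\textbf{symmetric Schubert determinantal ideal} of $w$ is
$J_{\rm sym}(w)=J(R_w)$. Every invertible matrix $M$ has $r_M=R_w$ for some
$w$. Indeed, pivoting on the last nonzero entry of each row, from top to
bottom, reduces $M$ to a permutation matrix by lower triangular
multiplications on the two sides.

\begin{defn}
A \textbf{trek} from $a$ to $c$ in $G$ is a pair $(P_L,P_R)$ of directed
paths, possibly without edges, ending at $a$ and $c$ respectively, whose
sources are equal or are joined by a bidirected edge. A pair $(C_1,C_2)$ of
vertex sets \textbf{t-separates} $A_1$ and $A_2$ if, in each trek from $A_1$
to $A_2$, either $P_L$ meets $C_1$ or $P_R$ meets $C_2$. The
\textbf{constraints} of this t-separation are the minors of size
$\#C_1+\#C_2+1$ in $\Sigma_{A_1,A_2}$.
\end{defn}

Sullivant, Talaska, and Draisma \cite{STD} showed that the constraints of
every t-separation lie in $J_G$. For those that we use as generators, we check
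this directly.

\begin{defn}[\cite{FRS}]\label{def:chain}
The graph $G$ is a \textbf{generalized Markov chain} if, whenever
$i\leq k<l\leq j$, an edge $i\to j$ forces an edge $k\to l$, and an edge
$i\bi j$ forces an edge $k\bi l$.
\end{defn}

For such a graph, put
\[
p_j=\min\big(\{j\}\cup\{i: i\to j\}\big),\qquad
q_j=\min\big(\{j\}\cup\{i: i\bi j\}\big).
\]
For $i<j$, the definition shows that $i\to j$ if and only if $i\geq p_j$, and
that $i\bi j$ if and only if $i\geq q_j$. Both sequences are weakly
increasing: if $l<j$, then either $p_l\leq l\leq p_j$, or $p_j<l$ and
$p_j\to l$ is an edge; similarly for $q$.

\begin{thm}\label{thm:main}
If $G$ is a generalized Markov chain, then
\begin{equation}\label{eq:generators}
J_G=\sum_{j=1}^n\big\langle\text{minors of size }j-p_j+1\text{ in }
\Sigma_{[1,q_j-1],[p_j,n]}\big\rangle,
\end{equation}
and this ideal equals $J_{\rm sym}(w)$ for some $w\in S_n$. Moreover,
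$(\emptyset,[p_j,j-1])$ t-separates $[1,q_j-1]$ and $[p_j,n]$ for each $j$, so
$J_G$ is generated by t-separation constraints.
\end{thm}

\begin{proof}
Take $\kk=\rr$. Let $R(a,b)$ be the least value of $j-p_j$ among those $j$
with $(q_j-1,p_j)=(a,b)$, or $n$ if there is no such $j$. Since $p_j\leq j$
and $q_j\leq j$, this is a rank array. The right side of \eqref{eq:generators}
is $J(R)$.

Let $N$ be the set of all matrices \eqref{eq:param}, with no positivity
condition on $\Omega$. The positive definite matrices form a nonempty
Euclidean open subset of $\mathrm{Sym}(B)$, so $J_G$ is also the vanishing
ideal of $N$. We claim that a symmetric matrix $M$ lies in $N$ if and only if
\begin{equation}\label{eq:star}
\begin{minipage}{0.8\textwidth}
for each $j$, within the rows $[1,q_j-1]$, column $j$ of $M$ is a linear
combination of the columns $p_j,\dots,j-1$.
\end{minipage}\tag{$*$}
\end{equation}
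Indeed, $M\in N$ means that for some $\Lambda\in\rr^D$ and every $j$, column
$j$ of $(I-\Lambda)^TM(I-\Lambda)$ vanishes in the rows $[1,q_j-1]$. The unit
lower triangular factor $(I-\Lambda)^T$ does not affect this condition, and
dropping it leaves \eqref{eq:star}, with the $\lambda_{ij}$ as coefficients.

First we show that $J(R)\subseteq J_G$. Let $M\in N$, fix $j$, and consider
only the rows $[1,q_j-1]$. For $k\geq j$ we have $p_k\geq p_j$ and
$q_k\geq q_j$, so column $k$ is a combination of the columns $p_j,\dots,k-1$
by \eqref{eq:star}. Inductively, the columns $p_j,\dots,j-1$ span all later
ones. Thus $\rank M_{[1,q_j-1],[p_j,n]}\leq j-p_j$, as required.

For the reverse inclusion it suffices, by Proposition~\ref{prop:main}, to show
that each $M\in S(R)$ lies in the closure of $N$. Let $T$ range over the
vector space of all lower triangular matrices. Fix $j$, and let
$C=M_{[1,q_j-1],[p_j,n]}$, a matrix of rank $\rho\leq j-p_j$. The same
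submatrix of $MT$ is $C\,T_{[p_j,n],[p_j,n]}$. The set of $T$ for which the
first $\rho$ columns of this product are independent is open. It is also
nonempty: if the $k_1$th, \dots, $k_\rho$th columns of $C$ are independent,
with $k_1<\dots<k_\rho$, then $k_h\geq h$, so a lower triangular matrix of
zeros and ones moves them to the first $\rho$ places. For $T$ in this set,
those $\rho$ columns span the column space of $C$, and so $MT$ satisfies the
$j$th condition in \eqref{eq:star}.

Hence $MT$ satisfies \eqref{eq:star} for all $T$ in a dense open set. Left
multiplication by a lower triangular matrix preserves \eqref{eq:star}, so
$s(MT)\in N$ for all such $T$ with $MT$ regular. The map $T\mapsto s(MT)$ is
continuous on the open set where $MT$ is regular, and its value at $T=I$ is
$M$. So $M$ lies in the closure of $N$, and \eqref{eq:generators} is proved.

To find $w$, note that the entries of \eqref{eq:param} are polynomials in
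$(\Lambda,\Omega)$, so each corner rank takes its largest value on a dense
open set of parameters. Some $M\in N$ therefore maximizes all corner ranks at
once. It is invertible because $I\in N$, so $r_M=R_w$ for some $w\in S_n$.
Then $R_w\leq R$, and
\[
J_G=J(R)\subseteq J(R_w)\subseteq J_G .
\]

Finally, consider a trek from $a$ to $c\in[p_j,n]$ in which $P_R$ avoids
$[p_j,j-1]$. Then $c\geq j$. Every parent of a vertex $k\geq j$ is at least
$p_k\geq p_j$, so on following $P_R$ backwards we never leave $[j,n]$. If
$k\geq j$ is the source of $P_R$, then the source of $P_L$ is at least
$q_k\geq q_j$, and so $a\geq q_j$. This is the stated t-separation.
\end{proof}

\begin{ex}
One of the graphs in \cite[Section 4]{FRS} has the edges $1\to2$, $1\to3$,
$2\to3$, $3\to4$, and $3\bi4$. Here $p=(1,1,1,3)$ and $q=(1,2,3,3)$. Only
$j=4$ contributes to \eqref{eq:generators}, and
$J_G=\langle\sigma_{13}\sigma_{24}-\sigma_{14}\sigma_{23}\rangle
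=J_{\rm sym}(1324)$.
\end{ex}

\section{On symmetric Schubert determinantal ideals}\label{sect:schubert}

We close by deriving the structure of the ideals $J_{\rm sym}(w)$ from
Section~\ref{sect:rank}. Recall that $v\leq w$ in Bruhat order if and only if
$R_v\geq R_w$ \cite[Theorem 2.1.5]{BB}. With the convention $r_M(0,b)=0$, the
\textbf{diagram} of $w$ consists of the boxes $(a,b)\in[n]^2$ such that
$R_w(a,b)=R_w(a-1,b)=R_w(a,b+1)$. Such a box is \textbf{essential} if neither
$(a+1,b)$ nor $(a,b-1)$ is in the diagram (see \cite{Fulton}). The generators
of $J(R_w)$ coming from essential boxes are the \textbf{essential minors}. A
term order is \textbf{diagonal} if each of the generating minors has its
diagonal term as initial term.

\begin{prop}\label{prop:schubert}
Let $\kk$ be any field, and let $v,w\in S_n$.
\begin{enumerate}
\item The ideal $J_{\rm sym}(w)$ is prime, and it contains $J_{\rm sym}(v)$ if
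and only if $v\leq w$.
\item For every rank array $R$ we have
$J(R)=\bigcap_{R_u\leq R}J_{\rm sym}(u)$. In particular,
$J_{\rm sym}(v)+J_{\rm sym}(w)$ is the intersection of the ideals
$J_{\rm sym}(u)$ over the minimal common upper bounds $u$ of $v$ and $w$.
\item For any diagonal term order, the essential minors are a Gr\"obner basis
of $J_{\rm sym}(w)$, and their initial terms are squarefree.
\end{enumerate}
\end{prop}

\begin{proof}
All of the statements descend along field extensions, so we may assume that
$\kk$ is infinite.

(1) We show by induction on $n$ that $Z(R_w)$ is irreducible, the case $n=1$
being clear. Let the first row of $P(w)$ have its one in column $j$. By
Lemma~\ref{lem:perturb}, it is enough to treat the subset of $Z(R_w)$ where
$m_{1j}\neq0$. Given any $M$ whose first row has its last nonzero entry in
column $j$, use that row to clear the rest of column $j$, and then delete row
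$1$ and column $j$ to get a matrix $M'$. We have
\[
r_M(a,b)=\begin{cases}
r_{M'}(a-1,b)+1,& b\leq j,\\
r_{M'}(a-1,b-1),& b>j.
\end{cases}
\]
So $M\in Z(R_w)$ if and only if $M'\in Z(R_{w'})$, where $P(w')=P(w)'$. Now
$M$ is recovered rationally from $m_{1j}$, the $j-1$ entries to its left, the
$n-1$ entries below it, and $M'$. Our subset is thus a continuous image of the
irreducible set $(\kk\setminus\{0\})\times\kk^{n+j-2}\times Z(R_{w'})$, which
completes the induction.

The regular matrices form an open subset of $Z(R_w)$ containing $I$, and $s$
maps this subset onto $S(R_w)$. Hence $S(R_w)$ is irreducible, and
$J_{\rm sym}(w)$ is prime by Proposition~\ref{prop:main}. The condition
$r_M=R_w$ is open in $Z(R_w)$ and holds at $P(w)$. So it holds at a regular
matrix and, after applying $s$, at a point of $S(R_w)$. Evaluating there shows
that $J(R_v)\subseteq J(R_w)$ implies $R_w\leq R_v$. The converse is clear.

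(2) Every invertible matrix has the corner ranks of a permutation, so $S(R)$
is the union of the sets $S(R_u)$ with $R_u\leq R$. Take vanishing ideals. For
the second statement, let $R=\min(R_v,R_w)$.

(3) Let a monomial fail to be $R_w$-standard. Among the corners $(a,b)$ that
contain a chain dividing it of length greater than $R_w(a,b)$, choose one with
$R_w(a,b)$ least and, subject to that, with $a-b$ greatest. If $R_w(a-1,b)$ or
$R_w(a,b+1)$ were less than $R_w(a,b)$, then deleting the last or the first
variable of the chain, respectively, would contradict the first choice. So
$(a,b)$ is in the diagram, and by the second choice it is essential. The
monomial is therefore divisible by the initial term of an essential minor.
Hence division by the essential minors leaves an $R_w$-standard remainder,
which for an element of $J(R_w)$ is zero by Lemma~\ref{lem:standard}.

Lastly, the $h$th diagonal position $(i_h,j_h)$ of a minor of size
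$\ell=R_w(a,b)+1$ in the corner $(a,b)$ satisfies
$j_h-i_h\geq(b+h-1)-(a-\ell+h)\geq1$. So the initial terms are chains, which
are squarefree.
\end{proof}

\begin{rmk}
For $i<j$, the Gaussian conditional independence statements $[1,i]\ind[j,n]$
and $[1,i]\ind[j,n]\mid[i+1,j-1]$ say of the covariance matrix $M$ that
$r_M(i,j)\leq0$ and that $r_M(j-1,i+1)\leq j-i-1$, respectively. The ideal of
any list of such statements therefore has the form $J(R)$.
Proposition~\ref{prop:schubert} gives its primary decomposition in terms of
Bruhat order, as in \cite[Section 4]{FRS}.
\end{rmk}

\begin{rmk}
Propositions~\ref{prop:main} and~\ref{prop:schubert} hold with the same proofs
for upper triangular and for generic matrices of indeterminates. In the first
case, let $S(R)$ consist of the upper triangular matrices in $Z(R)$, and put
$s(M)=L^{-1}M$. In the second, let $S(R)$ consist of all regular matrices in
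$Z(R)$, put $s(M)=M$, and in Case~1 of Lemma~\ref{lem:standard} assign values
to the whole first column, so that $M$ is block lower triangular.
\end{rmk}

\end{document}
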